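\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\fq}{fq}
\DeclareMathOperator{\stong}{stong}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Self}{Self}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\title[Concordance of spheres with an immersed dual]{A short proof of the concordance classification of spheres with an immersed dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

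\begin{abstract}
Consider two homotopic embedded 2-spheres in an orientable 4-manifold, one of which has an immersed dual sphere. Building on work of Freedman--Quinn and Stong, Klug and Miller determined when such spheres are concordant. We give a short proof of their theorem that never simplifies the isotopy type of the singular link of a singular concordance. A spin structure on the complement of this link shows that only the parities of its linking numbers matter. The three coordinate 3-spheres in $S^5$ supply the relation needed among these parities.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_0$ and $S_1$ be homotopic, oriented 2-spheres embedded in a connected orientable 4-manifold $X$. A homotopy between them gives an immersed copy of $S^2\times I$ in $X\times I$, and we ask when it can be replaced by an embedded one. If $S_0$ has an \emph{immersed dual sphere}, that is, an immersed sphere in $X$ meeting $S_0$ transversely in one point, then the answer is given by the Freedman--Quinn invariant $\fq$ and the Stong invariant $\stong$ \cite{KM22}. The purpose of this paper is to give a simpler proof of this result.

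\subsection*{The two invariants}

\begin{definition}
A \emph{singular concordance} from $S_0$ to $S_1$ is a proper self-transverse immersion $H\colon S^2\times I\to X\times I$ that embeds the two boundary spheres as $S_0\times\{0\}$ and $S_1\times\{1\}$, with their given orientations. The spheres are \emph{concordant} if some such $H$ is an embedding.
\end{definition}

\begin{definition}
The sphere $S_0$ is \emph{$s$-characteristic} if $R\cdot S_0\equiv R\cdot R\pmod 2$ for every $R\in\pi_2X$.
\end{definition}

The double points of $H$ form circles. Each is labeled by an element of $\pi_1X$, and their preimage is the \emph{singular link} $L\subset S^2\times I$. The quantity $\mu(H)$ counts the nontrivial labels of the double circles with connected preimage. When $\mu(H)=0$ and $S_0$ is $s$-characteristic, there is a second quantity $\Delta(H)\in H_1(X;\Z/2)$, which counts labels weighted by linking numbers in $L$. The invariants $\fq(S_0,S_1)$ and $\stong(S_0,S_1)$ are the classes of $\mu(H)$ and $\Delta(H)$ in quotients that remove the dependence on $H$. Full definitions are in Section~\ref{sec:invariants}.

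\subsection*{Main theorems}

The following are Theorems 1.5, 1.6 and 1.8 of \cite{KM22}. In all three, $S_0$ and $S_1$ are as above and $S_0$ has an immersed dual sphere. No assumption is made on the normal bundle of the dual.

\begin{theorem}[The case that is not $s$-characteristic]\label{thm:1}
If $S_0$ is not $s$-characteristic, then $\fq(S_0,S_1)=0$ is necessary and sufficient for $S_0$ to be concordant to $S_1$.
\end{theorem}

\begin{theorem}[The $s$-characteristic case]\label{thm:2}
If $S_0$ is $s$-characteristic and $\mu(\pi_3X)=0$, then the vanishing of both $\fq(S_0,S_1)$ and $\stong(S_0,S_1)$ is necessary and sufficient for $S_0$ to be concordant to $S_1$.
\end{theorem}

Theorem~\ref{thm:2} is a formal consequence of the next statement, which has no hypothesis on $\pi_3X$.

\begin{theorem}\label{thm:3}
If $S_0$ is $s$-characteristic, then $S_0$ is concordant to $S_1$ exactly when some singular concordance $H$ between them satisfies $\mu(H)=0$ and $\Delta(H)=0$.
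\end{theorem}

The proof rests on two observations. The first is that ambient surgery can remove all double circles at once and then restore the domain to $S^2\times I$, however knotted $L$ is. It is enough that every double circle has two preimages and, in the $s$-characteristic case, that one of them links the rest of $L$ evenly (Proposition~\ref{prop:embed}).

The second is that the three spheres $\{z_i=0\}$ in $S^5\subset\C^3$ meet in three circles, and each sphere contains two of these as a Hopf link. Tubing the spheres to $H$ therefore adds three oddly linked circles with labels $g$, $h$ and $gh$, for any $g$ and $h$ we like. The sums $g+h+gh$ are the defining relations of $H_1(X;\Z/2)$. So if $\Delta(H)=0$, we can arrange that the oddly linked circles cancel in pairs (Proposition~\ref{prop:even}).

\subsection*{Historical overview}

Kervaire \cite{Ke} showed that every 2-knot in $S^4$ is slice. Sunukjian \cite{Su} classified oriented surfaces in simply connected 4-manifolds up to concordance. With a fundamental group present, the obstruction $\mu$ is due to Freedman and Quinn \cite[Chapter 10]{FQ}; see also Schneiderman and Teichner \cite{ST}. Stong \cite{St} discovered $\Delta$ and proved the analogue of Theorem~\ref{thm:3} for 3-spheres in 5-manifolds. Klug and Miller treated framed duals in \cite{KM21}, using Sunukjian's methods, and arbitrary duals in \cite{KM22}, using Stong's.

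The proof in \cite{KM22} removes the clasps of $L$, splits the result into cycles of Hopf links, shortens the cycles, merges the remaining Hopf links, and finally removes the last one. This calls for a sequence of link diagrams and for control of the framing in each move. It also uses Stong's theorem that $\Delta(H)$ depends only on the homology class of $H$. Our argument uses none of these steps.

Several of our ingredients are borrowed.
\begin{itemize}
\item The use of Whitney moves to merge double circles, and the surgery in Lemma~\ref{lem:remove}, come from \cite{FQ,St} as presented in \cite{KM22}. The relation between the labels $g$, $h$ and $gh$ is also Stong's.
\item Changing an \emph{embedded} 3-manifold into a product by ambient spin surgery is Sunukjian's method \cite[Section 5]{Su}, which goes back to Hirsch \cite{Hi}. Our spin structure is defined by the recipe that Freedman and Kirby \cite{FK} use for characteristic surfaces.
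\item The two configurations in Lemma~\ref{lem:models} are standard: they are the links of the complex Whitney umbrella (see \cite{NP}) and of a triple point. Singular links of 3-spheres in 5-space were studied by Ekholm \cite{Ek} and Ogasa \cite{Og}.
\end{itemize}
What this paper adds is to put the spin structure on the complement of the singular link of an \emph{immersion}, and to use the link of a triple point as a move in place of the Hopf link calculus. Besides general position and the facts needed to define the invariants, the smooth proof quotes only Kaplan's theorem on spin 3-manifolds (Theorem~\ref{thm:kaplan}).

\subsection*{Outline}

Section~\ref{sec:moves} sets up three kinds of moves. Section~\ref{sec:invariants} defines the invariants and removes the double circles with connected preimage. Section~\ref{sec:proofs} proves the theorems in the smooth category. Section~\ref{sec:discussion} deduces the locally flat versions.

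\section{Moves on an immersed 3-manifold}\label{sec:moves}

Let $W$ be a connected oriented 5-manifold, possibly noncompact. Put $\pi=\pi_1W$ and $Y=S^2\times I$. By an \emph{immersion} $f\colon M\to W$ we mean a proper self-transverse immersion of a compact connected oriented 3-manifold that embeds $\partial M$ in $\partial W$ and is trivial on $\pi_1$. When $M=Y$ we write $H$ for $f$. A \emph{dual sphere} of $f$ is an embedded sphere $G\subset W$ meeting $f(M)$ transversely in one point. We call $f$ \emph{$s$-characteristic} if $w_2(R)\equiv R\cdot f(M)\pmod 2$ for every $R\in\pi_2W$, where $w_2=w_2(TW)$.

\begin{observation}\label{obs}
If $S_0$ has an immersed dual sphere, then pushing it slightly into $X\times I$ gives a dual sphere for any singular concordance $H$ starting at $S_0$. Every sphere in $X\times I$ is homotopic into $X\times\{0\}$, so $H$ is $s$-characteristic if and only if $S_0$ is.
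\end{observation}

Generic arcs and disks in $W$ are embedded and disjoint from each other and from $G$. Each move below takes place near arcs and disks or in a small ball, so we can and do keep $G$ as a dual sphere. The moves fix the boundary and the homology class of $f$, so they do not affect whether $f$ is $s$-characteristic.

\subsection{Preliminaries: labels and parities}

Near a double point, $f(M)$ looks like
\[
(\R\times\C\times0)\cup(\R\times0\times\C)\subset\R\times\C^2 .
\]
We use a metric in which the sheets meet at right angles, as in this model. The preimage of the double circles is the \emph{singular link} $L\subset M$, and $L\to f(L)$ is a double cover. If a double circle has two preimages $A$ and $A'$, they are of \emph{type I} and form a \emph{dual pair}. We choose one member $A$ of each dual pair and call it \emph{active}. A connected preimage is of \emph{type II}.

Now let $M=Y$, with a basepoint in $\partial Y$. For distinct points with $H(x)=H(x')$, choose a path in $Y$ from the basepoint to $x$ and a path from $x'$ back to the basepoint. Their images form a loop, whose class we denote by $g(x,x')\in\pi$. This class is locally constant in $(x,x')$, and $g(x',x)=g(x,x')^{-1}$. The \emph{label} of an active or type II circle $A$ is $g(x,x')$ for $x\in A$. The label of a type II circle is its own inverse. The \emph{parity} of a component $A$ of $L$ is
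\[
p(A)=\lk(A,L-A)\in\Z/2 ,
\]
and we call $A$ \emph{even} or \emph{odd} accordingly.

The dual sphere is used in only one way. Let $D\colon D^2\to W$ be a generic map whose boundary misses $f(M)$. Join each point of $D\cap f(M)$ to $G\cap f(M)$ by a path in $f(M-L)$, and tube $D$ to a copy of $G$ using the normal circles of $f$ along this path. The result is a disk with the same boundary that misses $f(M)$. We call this \emph{cleaning} $D$.

\subsection{Merging two double circles}

Let $H(x)=H(x')$ and $H(y)=H(y')$ lie on different double circles. Choose disjoint arcs $\gamma$ from $x$ to $y$ and $\gamma'$ from $x'$ to $y'$ that meet $L$ only at their ends, at right angles. A \emph{clean Whitney disk} is an embedded bigon $D$ with sides $H(\gamma)$ and $H(\gamma')$, normal to the sheets along its sides and otherwise disjoint from $H(Y)$. It is equipped with a normal framing $(u,v,v')$ such that $u,v$ are tangent to the sheet along $\gamma$ and $u,v'$ are tangent to the sheet along $\gamma'$.

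A neighborhood of $D$ is then the product of the usual 4-dimensional Whitney model with the $u$-axis. The \emph{Whitney move} performs the 4-dimensional move in the middle slice and tapers it off along that axis. It changes $L$ by surgery on two bands, obtained by thickening $\gamma$ and $\gamma'$ in the direction $u$. These are the \emph{framed bands} of $D$.

\begin{lemma}\label{lem:whitney}
If $H$ has a dual sphere and $g(x,x')=g(y,y')=g$, then a clean Whitney disk exists. The move along any such disk merges the two double circles. All other components of $L$ keep their labels and parities. Moreover:
\begin{enumerate}
\item[(a)] If $x$ and $y$ lie on active circles $A$ and $B$, the result is a dual pair. We take the band sum of $A$ and $B$ to be active. It has label $g$ and parity $p(A)+p(B)$.
\item[(b)] If $x$ and $y$ lie on type II circles, the result is a dual pair with label $g$.
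\end{enumerate}
\end{lemma}

\begin{proof}
The loop $H(\gamma)\cup H(\gamma')$ is null-homotopic because $g(x,x')=g(y,y')$. Attach to it a collar normal to the sheets, fill in the collar with a disk, and clean that disk. After a perturbation we have an embedded bigon $D$.

The normal bundle of $D$ has rank 3. Let $P$ and $P'$ be its plane subbundles tangent to the sheets along $\gamma$ and $\gamma'$. Let $v'$ be a unit normal to $P$ along $\gamma$, and let $v$ be a unit normal to $P'$ along $\gamma'$. At the corners we have $v\in P$ and $v'\in P'$. So we can extend $v$ along $\gamma$ within $P$, and $v'$ along $\gamma'$ within $P'$. The obstruction to extending the 2-frame $(v,v')$ over $D$ lies in $\pi_1\SO(3)=\Z/2$, and it changes when $v$ is given a full twist in $P$. Hence we may assume that $(v,v')$ extends. Completing it to an orthonormal frame $(u,v,v')$ gives the required framing.

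The new double circle is a band sum of the old two, and the monodromy of the double cover $L\to H(L)$ adds under band sum. So in both (a) and (b) its preimage is a dual pair. Labels are unchanged, since they can be computed away from $D$.

Finally, a band is a mod 2 homology between a link and the result of surgery on it. The two bands are disjoint and meet $L$ only at their ends. So the mod 2 linking number of two disjoint sublinks is unchanged, provided that no band joins one to the other. This shows that the other components keep their parities. In (a) it shows that the new parity is $\lk(A\cup B,L-A-B)=p(A)+p(B)$.
\end{proof}

\subsection{Introducing double circles}

\begin{lemma}\label{lem:models}
Without changing the labels or parities of the existing components of $L$, we can modify $H$ so as to add either of the following:
\begin{enumerate}
\item[(a)] one type II circle with label $1$;
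\item[(b)] three dual pairs whose active circles are odd and have labels $g$, $h$ and $gh$, for any given $g,h\in\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $Q_1,\dots,Q_k$ are 3-spheres in $S^5$ whose union is self-transversely immersed. Delete a point of $S^5$, place the configuration in a small ball in $W-H(Y)$, and tube $H(Y)$ to each $Q_i$ along an arc. The domain is still $Y$. The new singular link is the split union of $L$ and the singular links in the $Q_i$.

Fix a path from the ball to the basepoint. Together with this path and a path in $H(Y)$, the $i$th arc determines an element $\eta_i\in\pi$, which we can choose freely. A double point with $x\in Q_i$ and $x'\in Q_j$ then has $g(x,x')=\eta_i\eta_j^{-1}$.

(a) Consider $\phi\colon\C^2\to\C^3$ given by $\phi(z_1,z_2)=(z_1,z_1z_2,z_2^2)$. It is an immersion away from $0$. The function $|\phi|$ has positive radial derivative there, so $\phi^{-1}(S^5)$ is a 3-sphere, which $\phi$ immerses in $S^5$. Take this as $Q_1$. The only identifications are $\phi(0,z_2)=\phi(0,-z_2)$. They are transverse, because the two tangent planes of $\phi$ are spanned by $(1,\pm z_2,0)$ and the radial direction $(0,0,1)$. So the singular link is the single circle $\{z_1=0,\ |z_2|=1\}$. It has type II and label $\eta_1\eta_1^{-1}=1$.

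(b) Take $Q_i=\{z_i=0\}\subset S^5\subset\C^3$ for $i=1,2,3$. These spheres meet transversely in pairs and have no common point. Each $Q_i$ meets the other two in a Hopf link, so all six new components are odd. For $i<j$, let the preimage of $Q_i\cap Q_j$ in $Q_i$ be active. With $(\eta_1,\eta_2,\eta_3)=(gh,h,1)$, the labels are $g$, $h$ and $gh$.
\end{proof}

\subsection{Ambient surgery and spin structures}

A framed knot $K\subset M-L$ is \emph{compressible} if $f(K)$ bounds an embedded disk $D$, normal to $f(M)$ along its boundary and otherwise disjoint from it, such that the framing of $K$ extends to a normal 2-frame on $D$. We can then thicken $D$ to $D\times D^2$ and replace $\partial D\times D^2\subset f(M)$ by $D\times S^1$. This gives an immersion of the manifold obtained by surgery on $K$, with the same double circles. It is again trivial on $\pi_1$, since the fundamental group of the new manifold is generated by loops in $M-K$. Generic disks are disjoint, so we can do this simultaneously for any framed link with compressible components.

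\begin{proposition}\label{prop:compress}
Let $f\colon M\to W$ have a dual sphere $G$.
\begin{enumerate}
\item[(a)] If $f$ is not $s$-characteristic, every framed knot in $M-L$ is compressible.
\item[(b)] If $f$ is $s$-characteristic, there is a spin structure $\sigma$ on $M-L$ such that a framed knot is compressible whenever $\sigma$ extends over the 2-handle attached along it.
\item[(c)] If $f$ is $s$-characteristic and $M=Y$, every $0$-framed knot $K\subset Y-L$ with $\lk(K,L)$ even is compressible.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\lambda$ be a loop of positive frames of $TM$, lying over a loop $K$ in $M-L$. A \emph{cap} for $\lambda$ consists of a unit normal field $n$ to $f$ along $K$, and a map $D\colon D^2\to W$ bounded by the push-off of $f(K)$ in the direction $n$. Caps exist because $f$ has oriented normal bundle and is trivial on $\pi_1$.

Let $n'$ be the rotation of $n$ through a right angle in the normal plane. Then $(\lambda,n,n')$ frames $TW$ along $\partial D$. Let $w(D)\in\pi_1\SO(5)=\Z/2$ be the obstruction to extending this framing over $D$, and let $i(D)=D\cdot f(M)\in\Z/2$. Up to homotopy, any two caps for $\lambda$ are related by the following operations.
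\begin{enumerate}
\item Add a sphere $R$ to $D$. This changes $(w,i)$ by $(w_2(R),R\cdot f(M))$.
\item Give $n$ a full twist, and extend $D$ by the straight-line homotopy between the two push-offs. The framing changes by the generator of $\pi_1\SO(5)$, and the homotopy crosses $f(M)$ once. So $(w,i)$ changes by $(1,1)$.
\end{enumerate}

For a knot $K$ with unit tangent $t$ and framing $(e_1,e_2)$, put $\lambda_K=(t,e_1,e_2)$. We claim that $K$ is compressible if $\lambda_K$ has a cap with
\begin{equation}\tag{$*$}\label{eq:cap}
w(D)+w_2(G)\,i(D)=1 .
\end{equation}
Indeed, by (1), cleaning such a cap gives a cap that misses $f(M)$ and has $w=1$. Extend it along $n$ to $f(K)$ and make it embedded. The pair $(t,n)$ turns once relative to a trivialization of $TD$, which contributes $1$ to $w$. Since $\pi_1\SO(3)\to\pi_1\SO(5)$ is an isomorphism, the normal framing $(e_1,e_2,n')$ extends over $D$. This proves the claim.

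(a) If $w_2(G)=0$, operation (2) changes the left side of \eqref{eq:cap}. If $w_2(G)=1$, operation (1) changes it, using a sphere with $w_2(R)\not\equiv R\cdot f(M)$. In either case \eqref{eq:cap} can be achieved.

(b) Here neither operation changes
\[
\sigma(\lambda):=w(D)+i(D),
\]
so this number depends only on $\lambda$. It is invariant under homotopy of $\lambda$ over $M-L$, since such a homotopy can be pushed off $f(M)$ and added to a cap. It is additive under concatenation of loops, by boundary sum of caps. A constant cap shows that it is nonzero on the essential loop of frames at a point. Thus $\sigma$ is a homomorphism from $\pi_1$ of the frame bundle of $M-L$ to $\Z/2$ that is nonzero on the fiber. In other words, $\sigma$ is a spin structure.

A spin structure extends over the 2-handle attached along $K$ exactly when it takes the value $1$ on $\lambda_K$, again because $t$ turns once around the core disk. As $f$ is $s$-characteristic, $w_2(G)=1$, so the equation $\sigma(\lambda_K)=1$ is \eqref{eq:cap}.

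(c) Choose a singular disk $d$ in $Y$ bounded by $K$ and transverse to $L$. Push $f(d)$ off along a normal field to obtain a cap $D$. Then $w(D)$ is the obstruction to extending $\lambda_K$ over $d$, which is the value of the unique spin structure of $Y\subset S^3$ on $\lambda_K$. That spin structure extends over $0$-framed 2-handles, so $w(D)=1$. In the local model of a double point, the push-off of $\{0\}\times\C\times0$ meets the other sheet once. So $D$ meets $f(Y)$ once for each point of $d\cap L$. Hence $i(D)=\lk(K,L)=0$, and \eqref{eq:cap} holds.
\end{proof}

A surgery of the same kind can remove a double circle.

\begin{lemma}\label{lem:remove}
Let $A,A'$ be a dual pair, and suppose that $A$ bounds an embedded disk $d\subset M$ whose interior misses $L$. Then some surgery on $A'$ can be done ambiently so as to remove this double circle and create no new double points.
\end{lemma}

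\begin{proof}
Restrict the normal disk bundle of $f$ to $d$. This gives an embedded $d\times D^2\subset W$ that meets $f(M)$ in $(d\times0)\cup(\partial d\times D^2)$. Here $\partial d\times D^2$ is the image of a tubular neighborhood of $A'$. Replace it by $d\times S^1$, which is disjoint from $d\times0$. As before, the new map is trivial on $\pi_1$.
\end{proof}

\section{The invariants \texorpdfstring{$\fq$ and $\stong$}{fq and stong}}\label{sec:invariants}

\subsection{The Freedman--Quinn invariant and type II circles}

Let $T=\{g\in\pi\mid g^2=1,\ g\ne1\}$. For an immersion $H\colon Y\to W$, let $\mu(H)\in\F_2T$ be the sum of the nontrivial labels of its type II circles.

When $W=X\times I$, the same sum for immersed 3-spheres defines a homomorphism $\mu\colon\pi_3X\to\F_2T$. If $S_0$ has an immersed dual sphere, the class of $\mu(H)$ in $\F_2T/\mu(\pi_3X)$ is the same for all singular concordances $H$ from $S_0$ to $S_1$; see \cite[Lemma 2.1 and Section 4]{ST} and \cite[Section 4]{KM21}. This class is $\fq(S_0,S_1)$.

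\begin{lemma}\label{lem:typeII}
If $H$ has a dual sphere and $\mu(H)=0$, then $H$ can be modified to have no type II circles.
\end{lemma}

\begin{proof}
The type II circles with nontrivial labels fall into pairs with equal labels. Turn each pair into a dual pair by Lemma~\ref{lem:whitney}(b). If an odd number of type II circles with label $1$ remain, add one more by Lemma~\ref{lem:models}(a). Then pair these off in the same way.
\end{proof}

\subsection{The Stong invariant}

Let $H$ be $s$-characteristic, with a dual sphere and with $\mu(H)=0$. Write $\epsilon_g$ for the image of $g\in\pi$ in $H_1(W;\Z/2)$. Divide the type II circles with nontrivial labels into pairs $\{B,C\}$ with equal labels, and choose a clean Whitney disk for each pair. By general position these disks are disjoint. Surgery on the framed bands turns $B\cup C$ into two circles $E$ and $E'$. The \emph{relative twist number} is
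\[
\tw(B,C)=\lk(E,E')+\lk(E,L-B-C)\in\Z/2 .
\]
This is just the parity of $E$ after the Whitney move.

\begin{definition}[\cite{St,KM22}]\label{def:delta}
Writing $a$ for the label of $A$ and $b$ for the label of $B$, put
\[
\Delta(H)=\sum_{A\text{ active}}p(A)\,\epsilon_a+\sum_{\text{pairs }\{B,C\}}\tw(B,C)\,\epsilon_b\ \in H_1(W;\Z/2).
\]
\end{definition}

Stong showed that $\Delta(H)$ is independent of the choices made. Our proof of Theorem~\ref{thm:3} does not need this: it starts from any one set of choices for which the sum vanishes.

\begin{lemma}\label{lem:delta}
The modification in Lemma~\ref{lem:typeII} can be made without changing $\Delta(H)$.
\end{lemma}

\begin{proof}
Use the chosen Whitney disks, and declare each circle $E$ active. The moves have disjoint supports, so any one of them can be done first. By Lemma~\ref{lem:whitney}, each $E$ therefore ends with label $b$ and parity $\tw(B,C)$, and the original active circles keep their labels and parities. The remaining moves change no existing label or parity of an active circle. They create only active circles with label $1$, and $\epsilon_1=0$.
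\end{proof}

\begin{remark}
In \cite{KM22} the second sum is indexed simply by circles $B,C$ with the same label, and the Whitney disks are left implicit. Definition~\ref{def:delta} is the intended invariant. Indeed, Stong's $\Delta$ is unchanged by Whitney moves, and once the moves on our pairs have been made it is given by the first sum alone. By the proof of Lemma~\ref{lem:delta}, that sum equals our formula.
\end{remark}

Now suppose that $S_0$ is $s$-characteristic and has an immersed dual sphere, that $\mu(\pi_3X)=0$, and that $\fq(S_0,S_1)=0$. Let $\Self(S_0)$ be the set of singular concordances from $S_0$ to itself. Then $\mu$ vanishes on every singular concordance from $S_0$ to $S_1$ and on every element of $\Self(S_0)$, so $\Delta$ is defined on all of these.

From its formula, $\Delta$ is additive under stacking and unchanged by turning a singular concordance upside down. So $\Delta(\Self(S_0))$ is a subgroup, and the class
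\[
\stong(S_0,S_1)=[\Delta(H)]\in H_1(X;\Z/2)/\Delta(\Self(S_0))
\]
does not depend on the singular concordance $H$ from $S_0$ to $S_1$.

\section{From a singular concordance to a concordance}\label{sec:proofs}

We use the following strong form of the vanishing of $\Omega_3^{\mathrm{Spin}}$.

\begin{theorem}[{Kaplan \cite{Ka}; see also \cite[Section 5.7]{GS}}]\label{thm:kaplan}
Every closed connected spin 3-manifold is the spin boundary of a spin 4-manifold built from one 0-handle and some 2-handles. Dually, it contains a framed link such that surgery on the link gives $S^3$ and the spin structure extends over the corresponding 2-handles.
\end{theorem}

\subsection{Removing the double circles}

\begin{proposition}\label{prop:embed}
Let $H\colon Y\to W$ have a dual sphere and no type II circles. If $H$ is $s$-characteristic, assume also that every active circle is even. Then there is an embedding of $Y$ in $W$ with the same oriented boundary as $H$.
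\end{proposition}

\begin{proof}
\emph{Step 1: finding an embedded 3-manifold.} For each active circle $A$, let $K_A$ be a nearby longitude with $\lk(K_A,A)=0$, and give $K_A$ the $0$-framing. Then $\lk(K_A,L)\equiv p(A)\pmod 2$. So $K_A$ is compressible, by Proposition~\ref{prop:compress}(a) or (c). Do ambient surgery on all the knots $K_A$.

The annulus between $A$ and $K_A$ induces the $0$-framing on $K_A$. It is therefore capped off by a meridian disk of the new solid torus. So the active circles now bound disjoint embedded disks whose interiors miss $L$. Apply Lemma~\ref{lem:remove} to each of these disks. The result is an embedding $f\colon M\to W$ of a connected 3-manifold. It has the same boundary as $H$, is trivial on $\pi_1$, and has a dual sphere.

\emph{Step 2: restoring the product.} If $f$ is $s$-characteristic, give $M$ the spin structure of Proposition~\ref{prop:compress}(b), which is defined on all of $M$ because $L$ is now empty. Otherwise give $M$ any spin structure. Cap off the two boundary spheres of $M$ with balls, extend the spin structure over them, and take a framed link as in Theorem~\ref{thm:kaplan} that misses the balls.

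Every component of this link is compressible, by Proposition~\ref{prop:compress}(a) or (b). Ambient surgery on the link turns $M$ into an embedded copy of $S^3$ with two open balls removed, which is $S^2\times I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
A concordance has $\mu=0$, so the condition is necessary. Conversely, suppose that $\fq(S_0,S_1)=0$, and let $H$ be a singular concordance. There is an immersed 3-sphere $\Sigma$ in $X\times I$, transverse to $H$, with $\mu(\Sigma)=\mu(H)$. Tube $H$ to $\Sigma$. Each circle in which $H$ meets $\Sigma$ has one preimage in each summand, so it is of type I. Hence the new singular concordance has $\mu=0$.

By Observation~\ref{obs} it has a dual sphere and is not $s$-characteristic. Apply Lemma~\ref{lem:typeII} and then Proposition~\ref{prop:embed}.
\end{proof}

\subsection{Making the active circles even}

\begin{proposition}\label{prop:even}
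Let $H\colon Y\to W$ be $s$-characteristic, with a dual sphere, no type II circles, and $\Delta(H)=0$. Then $H$ can be modified so that it has no type II circles and every active circle is even.
\end{proposition}

\begin{proof}
Let $\delta\in\F_2[\pi]$ be the sum of the labels of the odd active circles. Its image in $H_1(W;\Z/2)$ is $\Delta(H)=0$.

The kernel of $\F_2[\pi]\to H_1(W;\Z/2)$ is spanned by the elements $g+h+gh$. To see this, let $V$ be the quotient of $\F_2[\pi]$ by their span. The natural map $\pi\to V$ is a homomorphism to an $\F_2$-vector space, so it factors through $H_1(W;\Z/2)$. This gives an inverse to $V\to H_1(W;\Z/2)$.

Write $\delta=\sum_j(g_j+h_j+g_jh_j)$, and apply Lemma~\ref{lem:models}(b) once for each $j$. Now $\delta=0$, so the odd active circles fall into pairs with equal labels. By Lemma~\ref{lem:whitney}(a), a Whitney move turns each pair into one even active circle and changes no other parity.
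\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
A concordance has $\mu=0$ and $\Delta=0$. Conversely, let $H$ satisfy $\mu(H)=0$ and $\Delta(H)=0$. By Observation~\ref{obs} it is $s$-characteristic and has a dual sphere. Remove its type II circles by Lemmas~\ref{lem:typeII} and~\ref{lem:delta}. Make its active circles even by Proposition~\ref{prop:even}. Proposition~\ref{prop:embed} now gives a concordance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
If there is a concordance, computing both invariants with it gives zero. Conversely, suppose that both vanish, and let $H$ be a singular concordance from $S_0$ to $S_1$. Choose $H'\in\Self(S_0)$ with $\Delta(H')=\Delta(H)$. Since $\mu(\pi_3X)=0$, we have $\mu(H)=\mu(H')=0$. Stacking $H$ on $H'$ gives a singular concordance with $\mu=0$ and $\Delta=0$, and Theorem~\ref{thm:3} applies.
\end{proof}

\section{Further remarks}\label{sec:discussion}

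\begin{remark}[The topological category]
The theorems also hold for locally flat spheres and concordances in a topological 4-manifold. The tubing argument for Theorem~\ref{thm:1} and the stacking argument for Theorem~\ref{thm:2} are the same in both categories. The Whitney moves in the definition of $\Delta$ take place in given local models, so we can make them first. The rest reduces to the smooth case as follows.

A self-transverse topological immersion has, by convention, a normal vector bundle plumbed along its double circles. So some neighborhood $U$ of $H(Y)$ has a smooth structure in which $H$ is smooth. Let $W$ be $X\times I$ with the part of its boundary outside $U$ deleted. By Kirby--Siebenmann \cite[Essays IV and V]{KS}, the only obstruction to extending a smooth structure given near a closed set $C\supset\partial W$ over a 5-manifold $W$ lies in $H^4(W,C;\Z/2)$.

Take $C=H(Y)\cup\partial W$. The obstruction is dual to a properly embedded 1-manifold $Z$ disjoint from $C$, and it vanishes on $W-Z$. Deleting $Z$ changes neither $\pi_1$ nor $\pi_2$, and the dual sphere can be moved off $Z$ and made smooth. Our lemmas and propositions hold in any smooth oriented 5-manifold, so they apply in $W-Z$. The embedding they produce is a locally flat concordance in $X\times I$.
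\end{remark}

\begin{remark}[Homology classes]
Whitney moves are homotopies, the spheres added in Lemma~\ref{lem:models} lie in balls, and the trace of each ambient surgery lifts to the universal cover. So the concordance constructed in Theorem~\ref{thm:3} represents the same class in $H_3(X\times I,X\times\partial I;\Z\pi_1X)$ as the given $H$.
\end{remark}

\end{document}
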